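# A SHORT PROOF OF DUBROVIN'S THEOREM ON FLAT PENCILS AND FROBENIUS MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubrovin proved that a regular quasihomogeneous flat pencil of metrics comes from a unique Frobenius structure. We give a short proof. In flat coordinates all the Levi-Civita connections of the pencil are described by one matrix-valued 1-form $B$, and the multiplication of tangent vectors is $B_e^{-1}B$. The Frobenius axioms are then read off from the fact that these connections are symmetric, metric and flat. The same formulas give the opposite direction of the correspondence and the degenerate case of charge 1.

## Introduction

We work on a real or complex manifold $M$ and use the terminology of [Du2]. Repeated indices are summed. The exterior differential is written $\mathrm d$, to distinguish it from the number $d$.

**Definition 0.1.** A *contravariant metric* is a symmetric bilinear form $g^{ij}$ on $T^*M$ that is nondegenerate on a dense open set. Its *contravariant Christoffel symbols* are $\Gamma^{ij}_k=-g^{is}\Gamma^j_{sk}$, where $\Gamma^j_{sk}$ is the Levi-Civita connection on that set. They are required to extend to all of $M$.

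The two conditions that characterize the Levi-Civita connection, symmetry and compatibility with the metric, read
$$g^{is}\Gamma^{jk}_s=g^{js}\Gamma^{ik}_s,\qquad \Gamma^{ij}_k+\Gamma^{ji}_k=\partial_kg^{ij}.\tag{0.1}$$

**Definition 0.2.** Contravariant metrics $g,\eta$ with symbols $\Gamma_1,\Gamma_2$ form a *flat pencil* if, for each constant $\lambda$, the form $g-\lambda\eta$ is a flat contravariant metric with symbols $\Gamma_1-\lambda\Gamma_2$. The pencil is *quasihomogeneous of degree $d$* if there is a function $\tau$ whose gradients $E^i=g^{is}\partial_s\tau$ and $e^i=\eta^{is}\partial_s\tau$ satisfy
$$[e,E]=e,\qquad \mathcal L_Eg=(d-1)g,\qquad \mathcal L_eg=\eta,\qquad \mathcal L_e\eta=0.\tag{0.2}$$

Let $M_0$ be the set where $\eta$ is nondegenerate. Denote by $\langle\,,\rangle$ the corresponding metric on $TM_0$ and by $\nabla$ its Levi-Civita connection. This metric is flat, because $\eta$ is the limit of the flat metrics $\eta-g/\lambda$. A quasihomogeneous pencil is called *regular* if the operator
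$$R=\tfrac{d-1}{2}+K,\qquad KX=\nabla_XE,\tag{0.3}$$
is invertible.

**Definition 0.3.** A *Frobenius structure of charge $d$* consists of a flat metric $\langle\,,\rangle$, a vector field $E$ (the *Euler field*), and a commutative associative multiplication of tangent vectors with a unity $e$. The tensor $c(X,Y,Z)=\langle X\cdot Y,Z\rangle$ must be symmetric, and the following axioms must hold.

**FM1.** $\nabla e=0$.

**FM2.** The four-linear form $\nabla c$ is symmetric.

**FM3.** $\nabla\nabla E=0$, $\ \mathcal L_E\langle\,,\rangle=(2-d)\langle\,,\rangle$, and $\mathcal L_EC=C$, where $C_XY=X\cdot Y$.

The *intersection form* is $g(u,v)=i_E(u\cdot v)$. Here 1-forms are multiplied by identifying them with vectors through the metric.

All our calculations take place in a flat chart of $\langle\,,\rangle$, with this identification. The letters $X,Y,Z$ denote constant vectors, and $*$ denotes the adjoint with respect to $\langle\,,\rangle$. A form $g$ and a collection of symbols $\Gamma^{ij}_k$ become a self-adjoint matrix $U$ and a matrix-valued 1-form $B\colon X\mapsto B_X$:
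$$\langle Uu,v\rangle=g^{ij}u_iv_j,\qquad \langle B_Xu,v\rangle=X^k\Gamma^{ij}_ku_iv_j.$$
Flat charts differ by affine maps, so the symbols $\Gamma_1$ of a pencil define a tensor $B$ on $M_0$.

**Lemma 0.1.** *Let $\eta$ be flat and nondegenerate, and let each $g-\lambda\eta$ be nondegenerate on a dense set. Then $g,\eta$ form a flat pencil, with $\Gamma_1$ given by $B$, if and only if*
$$B_XY=B_YX,\qquad B_{UX}=B_XU,\tag{0.4}$$
$$\mathrm dU=B+B^*,\tag{0.5}$$
$$\mathrm dB+B\wedge(U-\lambda)^{-1}B^*=0\quad\text{wherever }U-\lambda\text{ is invertible}.\tag{0.6}$$

Proof. In a flat chart $\Gamma_2=0$, so all the metrics $g-\lambda\eta$ must have the same symbols $B$. For these metrics, the first equation of (0.1) is $B_{(U-\lambda)X}Y=B_{(U-\lambda)Y}X$. It holds for all $\lambda$ exactly when (0.4) does. The second equation of (0.1) is (0.5).

Put $W=(U-\lambda)^{-1}$. The Levi-Civita connection of $g-\lambda\eta$ is $\mathrm d-BW$, and $\mathrm dW=-W(B+B^*)W$. Its curvature is therefore
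$$-\mathrm d(BW)+BW\wedge BW=-(\mathrm dB+B\wedge WB^*)\,W.\qquad\square$$

Our aim is a short proof of the main result of [Du2], which is Theorem 2.1 below. We shall show that $B_e=R$. Once the multiplication is defined by $C=R^{-1}B$, the equations of Lemma 0.1 turn into the required properties one by one.

| The connections of the pencil are | Equation | Consequence |
|---|---|---|
| symmetric (coefficient of $\lambda$) | $B_XY=B_YX$ | commutativity |
| symmetric (constant term) | $B_{UX}=B_XU$ | $g$ is the intersection form |
| metric | $\mathrm dU=B+B^*$ | $\mathcal L_EC=C$ |
| flat (order $\lambda^0$ at infinity) | $\mathrm dB=0$ | FM2 |
| flat (order $\lambda^{-1}$ at infinity) | $B\wedge B^*=0$ | symmetry of $c$ and associativity |

The identities in the middle column go back to [Du1, Appendix D] and [Du2, Lemma 2.2]. In [Du2] the multiplication is built on 1-forms, and the difficult step is its commutativity. That step uses the Lie derivative of the Christoffel symbols, the root decomposition of $\nabla E$, and two inductions along Jordan chains.

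The closest later work is that of David and Strachan [DS1, §§3–6], summarized in [DS2, §1.2]. They treat the more general case of compatible curved metrics and show that commutativity and associativity already follow from compatibility. The relations $B_e=R$ and $B\wedge B^*=0$ appear there in transposed form, and we claim no novelty for extracting the algebra from these two relations. Their route to Dubrovin's theorem first produces a weak $\mathcal F$-manifold on the set where $g$ is invertible. It then obtains FM2 from a separate comparison of the two curvature tensors, which involves the inverse of $E$ in the algebra. A version for pencils without the function $\tau$ is given in [ABLR, §5]. Matrix equations like (0.4)–(0.6) are familiar from Saito structures and Okubo systems [Sab], [KMS]. A reconstruction theorem without a metric, under a similar invertibility assumption, is proved in [AL].

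The present proof saves work in three places, even when the earlier ones are restricted to flat pencils.

1. The multiplication is defined on tangent vectors, where it is commutative and unital by construction.
2. Its homogeneity needs no Lie derivative of a connection or of a difference of connections. It is the equation (0.5) itself (Lemma 1.1).
3. The equality $B_e=R$ is obtained by noting that the difference is both self-adjoint and skew-adjoint. Neither $g$ nor $E$ is inverted, so the discriminant needs no separate treatment.

The proof of Theorem 2.1 rests on Lemmas 0.1, 1.1 and 2.1. The easier direction, Theorem 1.1, enters only in the uniqueness statement. No result of the papers just cited is used.

## 1. The pencil of a Frobenius manifold

We regard a multiplication as the matrix-valued 1-form $X\mapsto C_X$. For a commutative multiplication, symmetry of $c$ means $C^*=C$, and FM2 then means $\mathrm dC=0$. The condition $\mathcal L_E\langle\,,\rangle=(2-d)\langle\,,\rangle$ means $K+K^*=2-d$, that is,
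$$R+R^*=1.\tag{1.1}$$
The following identity serves both directions of the correspondence.

**Lemma 1.1.** *Suppose that $C^*=C$, that $\mathrm dC=0$, and that $E$ satisfies (1.1). Put $U=C_E$ and $B=RC$. Then*
$$\mathcal L_EC-C=\mathrm dU-B-B^*.$$

Proof. Since $[E,X]=-KX$, we have
$$(\mathcal L_EC)_X=(\partial_EC_X+C_{KX})+(C_XK-KC_X).$$
As $C$ is closed, the first bracket equals $\partial_X(C_E)=\partial_XU$. By (1.1), the second equals $C_XR-RC_X=C_X-B_X^*-B_X$. $\square$

**Theorem 1.1** ([Du1], [Du2]). *On a Frobenius manifold of charge $d$, the intersection form $g$ and the metric $\eta$ form a flat pencil with $B=RC$. It is quasihomogeneous of degree $d$, with $\tau$ a local primitive of the constant 1-form $\langle e,\cdot\,\rangle$.*

Proof. The matrix of the intersection form is $U=C_E$. Put $B=RC$. Commutativity and associativity give (0.4), and Lemma 1.1 gives (0.5). Equation (0.6) holds because $R$ is constant, $C$ is closed, and the matrices $C_X$, $C_Y$, $(U-\lambda)^{-1}$ commute.

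Next, $\partial_eU=R+R^*=1$. Hence $\det(U-\lambda)$ is a monic polynomial along every line parallel to $e$, so it is nonzero on a dense set. By Lemma 0.1 we have a flat pencil.

The gradients of $\tau$ are $e$ and $Ue=E$. We have $\mathcal L_e\eta=0$ by FM1, and $\mathcal L_eg=\eta$ because $\partial_eU=1$. Applying $\mathcal L_E$ to $e\cdot e=e$ gives $[e,E]=e$. Finally, $\mathcal L_EU=U$ and $\mathcal L_E\eta=(d-2)\eta$ give $\mathcal L_Eg=(d-1)g$. $\square$

## 2. The Frobenius manifold of a pencil

We first identify the operator $R$.

**Lemma 2.1.** *For a quasihomogeneous flat pencil, $e$ and $R$ are constant in a flat chart, $R+R^*=1$, and $B_e=R$.*

Proof. The operator $\nabla e$ is self-adjoint because $e$ is a gradient, and skew-adjoint because $\mathcal L_e\eta=0$. So $e$ is constant, and $\mathcal L_eg=\eta$ becomes $\partial_eU=1$.

By (0.2),
$$\mathcal L_E\eta=\mathcal L_E\mathcal L_eg=\mathcal L_e\mathcal L_Eg-\mathcal L_{[e,E]}g=(d-2)\eta,$$
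which is (1.1). Consequently $\langle(\partial_XR)Y,Z\rangle=\langle\partial_X\partial_YE,Z\rangle$ is skew in $Y,Z$ as well as symmetric in $X,Y$. Such a trilinear form vanishes, so $R$ is constant.

Differentiating $E=Ue$ and using (0.5) and (0.4), we get
$$KX=B_eX+B_X^*e.$$
The form $\langle B_X^*e,Y\rangle=\langle e,B_XY\rangle$ is symmetric in $X,Y$, so $R-B_e$ is self-adjoint. It is also skew-adjoint, since $B_e+B_e^*=\partial_eU=1=R+R^*$. Hence it is zero. $\square$

**Theorem 2.1** ([Du2]). *Let $g,\eta$ be a regular quasihomogeneous flat pencil of degree $d$. Then $M_0$ carries exactly one Frobenius structure with metric $\eta$, unity $e$, Euler field $E$ and intersection form $g$. It has charge $d$, and its multiplication is*
$$X\cdot Y=R^{-1}B_XY.\tag{2.1}$$

Proof. At any given point, $(U-\lambda)^{-1}=-\lambda^{-1}+O(\lambda^{-2})$ as $\lambda\to\infty$. The first two terms of (0.6) therefore give
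$$\mathrm dB=0,\qquad B_XB_Y^*=B_YB_X^*.\tag{2.2}$$
Put $C=R^{-1}B$. Since $R=B_e$ is constant, (0.4) and (2.2) become
$$C_XY=C_YX,\qquad C_e=1,\qquad \mathrm dC=0,\tag{2.3}$$
$$C_XC_Y^*=C_YC_X^*,\qquad C_{UX}=C_XU.\tag{2.4}$$
By (2.3), the multiplication is commutative with unity $e$. Setting $X=e$ in (2.4) gives
$$C_Y^*=C_Y,\qquad C_E=U.$$
Thus $c$ is symmetric and $g$ is the intersection form. The first equation of (2.4) now says that the operators $C_X$ commute, which for a commutative multiplication is associativity. The equation $\mathrm dC=0$ is FM2.

By Lemma 1.1 and (0.5), $\mathcal L_EC=C$. The rest of FM3, and FM1, are contained in Lemma 2.1.

Any Frobenius structure with the stated data has charge $d$, as one sees from $\mathcal L_E\eta$. It therefore satisfies $B=RC$ by Theorem 1.1, which proves uniqueness. $\square$

To compare (2.1) with the formula of [Du2], consider the tensor used there,
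$$\Delta^{jk}_i=\eta_{is}\left(\eta^{jt}\,{\Gamma_1}^{sk}_t-g^{st}\,{\Gamma_2}^{jk}_t\right).$$
In a flat chart it equals ${\Gamma_1}^{jk}_i$, by the first equation of (0.4). So for 1-forms $u,v$,
$$\langle\Delta(u,v),X\rangle=\langle B_Xu,v\rangle=\langle X\cdot u,R^*v\rangle=\langle X,u\cdot R^*v\rangle.$$
Hence $u\cdot v=\Delta(u,(R^*)^{-1}v)$. This is formula (2.14) of [Du2], since $R^*$ is the action of the tensor $R$ on 1-forms. As in the proof given there, the structure is obtained on $M_0$. It cannot extend further, because the metric of a Frobenius manifold is nondegenerate.

**Remark.** *Theorem 2.1 remains true if $R$ is only injective on the hyperplane $e^\perp$. The multiplication is then determined by*
$$R(X\cdot Y)=B_XY,\qquad \langle e,X\cdot Y\rangle=\langle X,Y\rangle.\tag{2.5}$$

Indeed, suppose that $R$ is singular. In a flat chart choose a constant vector $a$ outside its image, and put
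$$\tilde B_XY=B_XY+\langle X,Y\rangle a.$$
The constant operator $\tilde B_eY=RY+\langle e,Y\rangle a$ is injective, hence invertible. The form $\tilde B$ is closed and satisfies (0.4). It also satisfies the second equation of (2.2), because
$$\tilde B_X\tilde B_Y^*Z=B_XB_Y^*Z+\langle B_YX,Z\rangle a+\langle a,Z\rangle\tilde B_XY$$
is symmetric in $X,Y$. So $C=\tilde B_e^{-1}\tilde B$ obeys (2.3) and (2.4), with the same consequences as before. In particular $\langle e,X\cdot Y\rangle=\langle X,Y\rangle$. This reduces $\tilde B_eC=\tilde B$ to $RC=B$, and Lemma 1.1 applies again. By Theorem 1.1, every Frobenius structure with the given data satisfies (2.5). Hence the local structures are unique and agree on overlaps.

This covers the degenerate case sketched in [Du2] and used in [DZ], where $d=1$ and the root subspace of $R^*$ for the eigenvalue $0$ is a line. In that case $Re=[e,E]=e$, so $R^*e=0$, and the tangent space is spanned by $e$ and the image of $R^*$. A vector in $\ker R\cap e^\perp$ is orthogonal to both, hence zero.

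**Example 2.1.** Some assumption on $R$ is necessary. On the plane with coordinates $x,y$, take $\tau=y$ and
$$(\eta^{ij})=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad (g^{ij})=\begin{pmatrix}1&x\\x&2y\end{pmatrix}.$$
Equations (0.4)–(0.6) hold with
$$U=\begin{pmatrix}x&1\\2y&x\end{pmatrix},\qquad B=\begin{pmatrix}0&0\\ \mathrm dy&\mathrm dx\end{pmatrix}.$$
Equations (0.2) hold with $e=\partial_x$, $E=x\partial_x+2y\partial_y$ and $d=-1$. Here $Re=0$ and $\langle e,e\rangle=0$, so $R$ is not injective on $e^\perp$. At the origin $E$ vanishes and $g$ does not. Hence $g$ is not the intersection form of any Frobenius structure on the plane with Euler field $E$.
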